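\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\plans}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\varrho}
\newcommand{\algoval}{\textsc{LP-Val}}
\newcommand{\algonew}{\textsc{LP-Replay}}

\title{Selective Call Out from a Sample: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ad exchange may ask each ad network for a bid on only a limited
fraction of its impressions, and must choose these ``call outs'' online.
The main theorem of Chakraborty, Even-Dar, Guha, Mansour and
Muthukrishnan states that a sample of $\tilde O(n^2L/(\delta\epsilon))$
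impressions yields a $(1-\frac1e-\epsilon)$-approximate policy for total
value. Here $n$ is the number of networks, $L$ is the largest bid, and
$\delta$ is a lower bound on the optimum.

We give a short, self-contained proof of this guarantee, with
$\lceil 19n^2L/(\delta\epsilon)\rceil$ samples. We keep their linear
program and its one-impression subproblem, but read the multipliers off a
queue. The proof uses one potential function and one variance
computation. It needs no strong duality, general position, tail bounds or
uniform convergence.
\end{abstract}

\section{Introduction}

When a user opens a web page, an ad exchange collects bids for the ad
slots on it and runs an auction. The ad networks that bid cannot keep up
with the traffic of the exchange, so each agrees to be solicited only at a
certain rate. The exchange must decide whom to ask before it sees any
bid, and without knowing which impressions will come later.

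Chakraborty et al.~\cite{CEGMM} modeled this problem and proposed the
two-phase algorithm \algoval. It learns Lagrangian multipliers for the
rate constraints from a sample, and then solves a small linear program
(LP) for each impression. Their analysis perturbs the input, decouples
the LP twice, determines the structure of the dual solution, and bounds
the rounding loss by an exchange argument. The sample size comes from a
general learning theorem (Theorem~5 of \cite{CEGMM}), stated there without
proof on the basis of \cite{DH09,VVS10}. Our proof differs in three ways.

First, we never examine the optimum of the small LP. Every feasible
solution can be rounded with the required ratio, so no structure is needed.

Second, we do not look for one good vector of multipliers. We pass through
the sample once, pricing each network by the backlog of call outs it would
have accumulated. Each later impression uses a random one of the recorded
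price vectors. The algorithm we analyze, \algonew, is therefore a
modification of \algoval, and we prove nothing for the unmodified rule.
Some randomization at each arrival, or dependence on the past, has to be
added in any case: a rule that assigns a fixed call out set to each type
of impression can lose a factor of $n$ (Appendix~\ref{fixed}).

Third, we use the fact that rounding with $n$ networks beats $1-\frac1e$
by at least $\frac1{9n}$. Sampling errors have order $1/\sqrt t$ for a
sample of size $t$, which would normally put $1/\epsilon^2$ in the bound.
After spending the spare $\frac1{9n}$, we pay only for the \emph{squares}
of these errors. This gives both the $n^2$ and the $1/\epsilon$.

\subsection{Call Outs: The Model}

The model is that of \cite{CEGMM}. There are $n$ networks, indexed by $i$,
and finitely many types of impression, indexed by $j$. Bids $v$ lie in a
finite subset of $[0,L]$. Each impression has $M$ slots, indexed by
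$\ell$, with discounts $1\ge\g_1\ge\dots\ge\g_M\ge0$. A round proceeds as
follows, with types and bids drawn independently of earlier rounds.
\begin{enumerate}
\item A type $j$ is drawn from an unknown distribution $\dist$, in which
it has probability $q_j$. The exchange sees $j$ and the probability
$p_{ijv}$ that network $i$ bids $v$. Given $j$, the bids are independent.
\item The exchange calls out to a set of networks and learns their bids.
\item The $\ell$-th highest of these bids wins slot $\ell$.
\end{enumerate}

\noindent{\bf (i) Objective Function.} A bid $v$ in slot $\ell$ is worth
$v\g_\ell$. The \emph{total value} of a round is the sum over the slots.

\smallskip
\noindent{\bf (ii) Call Out Constraints.} Over $m$ rounds, network $i$ may
be called at most $\rho_i m$ times. We assume $0<\rho_i\le1$, since
networks of rate zero can be deleted.

\smallskip
\noindent{\bf (iii) Comparison Class.}
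\begin{definition}
A policy is \emph{admissible} if it always respects the call out
constraints and chooses each set before the bids of that round are
revealed. It may be randomized, and may use $\dist$ and the entire past.
Its \emph{performance} is its expected total value per round. We write
$\opt$ for the best performance of an admissible policy, and call a policy
\emph{$\alpha$-approximate} if its performance is at least $\alpha\,\opt$.
\end{definition}

Our algorithm does not know $\dist$. It observes a sample of $t$
impressions, stops learning, and then serves $m\ge t$ rounds. As in
\cite{CEGMM}, expectations are over bids and arrivals; the arrivals
include the sample.

\subsection{The Result, Roadmap and Other Related Work}

\begin{theorem}\label{main}
With a sample of $t$ impressions, \algonew\ gives an admissible policy of
performance at least
\[
\Bigl(1-\frac1e\Bigr)\opt-\frac{19n^2L}{t}.
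\]
In particular, if $\opt\ge\delta>0$, then for any $\epsilon>0$ a sample of
$t=\lceil 19n^2L/(\delta\epsilon)\rceil$ impressions gives a
$(1-\frac1e-\epsilon)$-approximate policy.
\end{theorem}

This is the guarantee of Theorem~1 of \cite{CEGMM}, without the logarithmic
factors. It holds for any number of slots, any rates and any bid
distributions. In both phases the algorithm solves one small LP per
impression, the same one that \algoval\ solves.

\smallskip\noindent{\bf Roadmap:} Section~\ref{prelim} records the
elementary facts we use. Section~\ref{value} gives the algorithm and the
whole proof. Appendix~\ref{fixed} contains the example mentioned above,
which the proof does not need.

\smallskip\noindent{\bf Other Related Work:} The two LPs and
Lemma~\ref{upper} are from \cite{CEGMM}, as is the idea of analyzing the
rounding one slot at a time. Lemma~\ref{round} is a correlation gap bound
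\cite{ADSY10,Yan11}, proved with an inequality of Goemans and
Williamson~\cite{GW94}. Pricing by backlog, and the argument of
Lemma~\ref{drift}, are the drift-plus-penalty method; see
Neely~\cite{Neely10}. Devanur et al.~\cite{DJSW11} gave a general framework
for stochastic allocation, with selective call out among its applications.
Their algorithms, and those of \cite{KRTV14,AD15,GM16,BLM23}, continue to
learn throughout the stream.

Reusing a random iterate of an online algorithm is the online-to-batch
conversion~\cite{CCG04}. The two works closest to ours apply it to
allocation. Teng and Wang~\cite{TW26} learn a list of price vectors and
post a random one to each arrival. Faw, Singla and Wang~\cite{FSW26} replay
a random state of an arbitrary random-order algorithm. Both compare the two
phases by martingales, as Lemma~\ref{replay} does, and the latter also use
a second moment bound. Their guarantees assume large budgets. In our
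notation, \cite{FSW26} requires
$\rho_it=\Omega(\epsilon^{-2}\log(n/\epsilon))$ for every $i$, which
Theorem~\ref{main} does not provide.

We add two observations to these ideas. A constant offset in the prices
lets a single potential pay for both backlog and sampling noise, however
small the rates are. And the slack in the rounding turns the resulting
bound into one of order $1/t$.

\section{Preliminaries}\label{prelim}

Write $z_+=\max(z,0)$ and $c_n=1-(1-\frac1n)^n\le 1$. If
$\pi_1,\dots,\pi_n\ge0$ have sum $\pi\le1$, then
\begin{equation}\label{gw}
1-\prod_i(1-\pi_i)\;\ge\;1-\Bigl(1-\frac{\pi}{n}\Bigr)^n\;\ge\;c_n\pi .
\end{equation}
The first step is the AM--GM inequality. The second holds because the
middle expression is concave in $\pi$ and agrees with $c_n\pi$ at $0$ and
$1$. Next,
$(1-\frac1n)^n\le e^{-1-1/(2n)}\le \frac1e\cdot\frac{2n}{2n+1}$ and
$e(2n+1)\le9n$, so
\begin{equation}\label{slack}
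c_n\;\ge\;1-\frac1e+\frac1{9n}.
\end{equation}
Finally, second moments of martingale differences add, and a random
variable $Z\in[0,1]$ satisfies
$\E[(Z-\E[Z\mid\F])^2]\le\E[Z^2]\le\E[Z]$ for any $\sigma$-field $\F$.

\section{The Total Value Problem}\label{value}

\noindent{\bf The LP Relaxation:} A \emph{plan} for type $j$ is a pair
$(x,y)$ of nonnegative vectors such that
\[
x_i\le1\quad\forall i,\qquad
\sum_\ell y_{iv\ell}\le p_{ijv}\,x_i\quad\forall i,v,\qquad
\sum_{i,v}y_{iv\ell}\le1\quad\forall \ell .
\]
Here $x_i$ stands for the probability that $i$ is called, and $y_{iv\ell}$
for the probability that $i$ is called, bids $v$ and wins slot $\ell$. Let
$\plans_j$ be the set of plans for $j$. Put
$r_i(y)=\sum_{v,\ell}v\g_\ell\,y_{iv\ell}$ and $r(y)=\sum_ir_i(y)$. The
middle constraint gives $0\le r_i(y)\le Lx_i$. The relaxation chooses one
plan per type:
\[
LP1=\max\Bigl\{\sum_jq_j\,r(y(j))\;:\;(x(j),y(j))\in\plans_j\ \ \forall j,
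\quad \sum_jq_j\,x_i(j)\le\rho_i\ \ \forall i\Bigr\}.
\]

\begin{lemma}\label{upper}
$\opt\le LP1$.
\end{lemma}
\begin{proof}
Run an admissible policy and look at a uniformly random round. Let $x(j)$
and $y(j)$ be the probabilities just described, conditioned on the type
being $j$. Given $j$, the bid of $i$ is independent of the decision to call
$i$. Each network wins at most one slot and each slot has at most one
winner. Hence $(x(j),y(j))\in\plans_j$. The call out constraints give
$\sum_jq_jx_i(j)\le\rho_i$, and the objective equals the performance of the
policy.
\end{proof}

\noindent{\bf The Rounding:} Any plan can be rounded, even when some
networks are unavailable.

\begin{lemma}\label{round}
Let $(x,y)\in\plans_j$ and let $T$ be a set of networks. On an impression
of type $j$, call each $i\in T$ independently with probability $x_i$. Then
the expected total value is at least $c_n\sum_{i\in T}r_i(y)$.
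\end{lemma}
\begin{proof}
For the analysis, let a called network $i$ with bid $v$ \emph{apply} for at
most one slot, choosing $\ell$ with probability $y_{iv\ell}/(p_{ijv}x_i)$,
independently of the other networks. Give each slot to its highest
applicant. No network gets two slots, so allocating in order of bids is
worth at least as much.

Fix $\ell$ and $z\ge0$. A network $i\in T$ applies for $\ell$ with a bid
above $z$ with probability $\sum_{v>z}y_{iv\ell}$. These events are
independent and their probabilities sum to at most $1$. By \eqref{gw}, slot
$\ell$ receives a bid above $z$ with probability at least
$c_n\sum_{i\in T}\sum_{v>z}y_{iv\ell}$. Integrating over $z$, the expected
bid in slot $\ell$ is at least $c_n\sum_{i\in T}\sum_v v\,y_{iv\ell}$.
Multiply by $\g_\ell$ and sum over $\ell$.
\end{proof}

\noindent{\bf Decoupling and the Call Out Algorithm:} For multipliers
$\lambda\in\mathbb{R}^n_{\ge0}$, the small LP is
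\[
LP2(j,\lambda)=\max\{\,r(y)-\lambda\cdot x\;:\;(x,y)\in\plans_j\,\}.
\]
Fix any rule that selects an optimal plan as a function of $(j,\lambda)$.
Set
\[
\gamma=\frac1{9n},\qquad \eta=\frac{L}{2\gamma t}.
\]
The algorithm \algonew\ has two phases.
\begin{enumerate}
\item \emph{Exploration.} No call outs are made. Start with backlogs
$Q_i^0=0$. For $s=1,\dots,t$, let $j_s$ be the type of the $s$-th sample
impression, and set
\[
\lambda_i^s=\frac{\eta\,(2Q_i^{s-1}+3)}{\rho_i}.
\]
Let $(x^s,y^s)$ be the plan selected for $LP2(j_s,\lambda^s)$, and update
$Q_i^s=(Q_i^{s-1}+x_i^s-\rho_i)_+$.
\item \emph{Exploitation.} On an impression of type $j$, draw a fresh
uniform $s\in\{1,\dots,t\}$, and let $(x,y)$ be the plan selected for
$LP2(j,\lambda^s)$. \emph{Mark} each network $i$ independently with
probability $x_i$. Call every marked network $i$ that has so far been
called fewer than $\lfloor\rho_im\rfloor$ times.
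\end{enumerate}
The last step makes the policy admissible. Let $\alg$ be its performance.

\medskip\noindent{\bf Analysis:} Let $\F_s$ be the $\sigma$-field generated
by $j_1,\dots,j_s$. Note that $\lambda^s$ is determined by $\F_{s-1}$.
Define
\[
C_i^s=\sum_{k\le s}x_i^k,\qquad
\Phi^s=\sum_i\frac{(Q_i^s)^2+2C_i^s}{\rho_i},\qquad
W=\frac1t\sum_{s=1}^t\E[r(y^s)] .
\]
We first show that the planned value $W$ is close to $LP1$ even after
paying for the potential $\Phi^t$.

\begin{lemma}\label{drift}
$W-\frac{\eta}{t}\,\E[\Phi^t]\ \ge\ LP1-4n\eta$.
\end{lemma}
\begin{proof}
Since $(x_i^s-\rho_i)^2\le x_i^s+\rho_i$, step $s$ increases the $i$-th
numerator of $\Phi$ by at most
\[
2Q_i^{s-1}(x_i^s-\rho_i)+(x_i^s+\rho_i)+2x_i^s
=(2Q_i^{s-1}+3)(x_i^s-\rho_i)+4\rho_i .
\]
Thus $\eta(\Phi^s-\Phi^{s-1})\le\lambda^s\cdot(x^s-\rho)+4n\eta$. Let
$(x^*(j),y^*(j))_j$ be optimal for $LP1$. As $(x^s,y^s)$ is optimal for
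$LP2(j_s,\lambda^s)$,
\begin{align*}
r(y^s)-\eta(\Phi^s-\Phi^{s-1})
&\ge r(y^s)-\lambda^s\cdot(x^s-\rho)-4n\eta\\
&\ge r(y^*(j_s))-\lambda^s\cdot(x^*(j_s)-\rho)-4n\eta .
\end{align*}
The vector $\lambda^s$ is nonnegative and independent of $j_s$, and
$\E[x^*(j_s)]\le\rho$. So the last line has expectation at least
$LP1-4n\eta$. Average over $s$, using $\Phi^0=0$.
\end{proof}

The same potential bounds the overload in the second phase. Let $u_i$ be
the fraction of the $m$ rounds in which $i$ is marked. Given the sample,
the plan $(x,y)$ of such a round has the law of $(x^s,y^s)$ with $s$
uniform and $j_s$ redrawn. Hence the conditional means of $x_i$ and
$r_i(y)$ are
\[
a_i=\frac1t\sum_{s=1}^t\E[x_i^s\mid\F_{s-1}]
\qquad\text{and}\qquad
R_i=\frac1t\sum_{s=1}^t\E[r_i(y^s)\mid\F_{s-1}],
\]
and $mu_i$ is conditionally binomial with parameters $m$ and $a_i$. Let
$w_i=R_i/a_i$ be the planned value per mark, with $w_i=0$ if $a_i=0$. It is
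determined by the sample. Since $0\le R_i\le La_i$, we have
\begin{equation}\label{planned}
0\le w_i\le L
\qquad\text{and}\qquad
\E\Bigl[\sum_iw_iu_i\Bigr]=\E\Bigl[\sum_iR_i\Bigr]=W .
\end{equation}

\begin{lemma}\label{replay}
$\displaystyle\sum_i\frac{\E[(u_i-\rho_i)_+^2]}{\rho_i}\le\frac{2}{t^2}\,\E[\Phi^t]$.
\end{lemma}
\begin{proof}
Write
\[
tu_i-C_i^t=\sum_{s=1}^t\bigl(\E[x_i^s\mid\F_{s-1}]-x_i^s\bigr)+t(u_i-a_i).
\]
The $t+1$ terms on the right are martingale differences. The second moments
of the first $t$ sum to at most $\E[C_i^t]$. That of the last is at most
$t^2\,\E[a_i]/m\le t\,\E[a_i]=\E[C_i^t]$. So
$\E[(tu_i-C_i^t)^2]\le2\,\E[C_i^t]$.

The backlog satisfies $Q_i^t\ge C_i^t-\rho_it$, and therefore
$t(u_i-\rho_i)\le Q_i^t+(tu_i-C_i^t)$. It follows that
\[
t^2\,\E[(u_i-\rho_i)_+^2]
\le2\,\E[(Q_i^t)^2]+2\,\E[(tu_i-C_i^t)^2]
\le2\,\E[(Q_i^t)^2+2C_i^t].
\]
Divide by $t^2\rho_i$ and sum over $i$.
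\end{proof}

Let $K=\sum_iw_i\min(u_i,\rho_i)$ be the part of the planned value that
fits within the rates.

\begin{lemma}\label{kept}
$\alg\ge c_n\,\E[K]-nL/m$.
\end{lemma}
\begin{proof}
Consider one round, and condition on the sample and all earlier rounds.
This fixes the set $T$ of networks that can still be called. Network $i$ is
now called with probability $a_i$ if $i\in T$, and with probability $0$
otherwise. By Lemma~\ref{round}, averaged over $j$ and $s$, the expected
value of the round is at least
\[
c_n\sum_{i\in T}R_i=c_n\sum_iw_i\Pr[\,i\text{ is called}\,].
\]
Sum over the rounds and remove the conditioning. Network $i$ is called
$\min(mu_i,\lfloor\rho_im\rfloor)\ge m\min(u_i,\rho_i)-1$ times in all,
and $w_i\le L$. So $m\,\alg\ge c_n(m\,\E[K]-nL)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For every $i$,
\[
w_iu_i\le(1+\gamma)\,w_i\min(u_i,\rho_i)
+\frac{L}{4\gamma}\cdot\frac{(u_i-\rho_i)_+^2}{\rho_i}.
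\]
This is clear if $u_i\le\rho_i$. Otherwise it follows from $0\le w_i\le L$
and the AM--GM bound
$u_i-\rho_i\le\gamma\rho_i+(u_i-\rho_i)^2/(4\gamma\rho_i)$. Sum over $i$
and take expectations. By \eqref{planned}, Lemma~\ref{replay}, the choice
of $\eta$, and Lemma~\ref{drift},
\[
(1+\gamma)\,\E[K]\;\ge\;W-\frac{L}{2\gamma t^2}\,\E[\Phi^t]
\;=\;W-\frac{\eta}{t}\,\E[\Phi^t]\;\ge\;LP1-4n\eta .
\]
Hence $\E[K]\ge(1-\gamma)LP1-4n\eta$. Lemma~\ref{kept}, with $c_n\le1$ and
$m\ge t$, now gives
\begin{equation}\label{final}
\alg\;\ge\;(c_n-\gamma)\,LP1-\frac{2nL}{\gamma t}-\frac{nL}{t}.
\end{equation}
With $\gamma=\frac1{9n}$, the first term is at least $(1-\frac1e)\opt$ by
\eqref{slack} and Lemma~\ref{upper}. The two subtracted terms total
$(18n^2+n)L/t\le19n^2L/t$. For $t\ge19n^2L/(\delta\epsilon)$ this is at
most $\epsilon\delta\le\epsilon\,\opt$.
\end{proof}

\noindent{\bf Note:} If the sample impressions are counted as rounds of
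value zero, the performance is multiplied by $m/(m+t)$. This factor tends
to $1$ in the long run, and is at least $1-\epsilon$ once
$m\ge t/\epsilon$.

\section{Conclusion \& Future Work}

The total value guarantee for selective call out follows from slotwise
rounding and a quadratic potential. The value of $\gamma$ was used only in
the last step, so \eqref{final} holds when the algorithm is run with any
$\gamma\in(0,1]$. For $\epsilon\le1$, the choice $\gamma=\epsilon/2$ gives a
$(c_n-\epsilon)$-approximate policy from
$\lceil10nL/(\delta\epsilon^2)\rceil$ samples. This improves on
Theorem~\ref{main} when $\epsilon\ge1/n$. We do not know whether the
quadratic dependence on $n$ is necessary for an efficient algorithm whose
sample size is linear in $1/\epsilon$.

\appendix
\section{Fixed Call Out Sets}\label{fixed}

Take one type of impression, one slot with $\g_1=1$, and $n$ networks that
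always bid $1$, each with $\rho_i=1/n$. Let $n$ divide $m$. Calling the
networks in rotation has performance $1$. Now consider a rule that tries to
call the same set in every round. All members of the set exhaust their
quotas after $m/n$ rounds, so its performance is at most $1/n$.

The threshold rule in Lemma~3.2 of \cite{CEGMM} is of this kind if the
multipliers and the perturbed probabilities $p_{ijv}$ are fixed once and
for all. In \algonew, the random index $s$ and the random marks supply the
variation from round to round.

\end{document}
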